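\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathcal G}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\Imb}{\mathit{Imb}}
\newcommand{\Aut}{\mathit{Aut}}

\begin{document}
\title{Fiber-preserving diffeomorphisms\\ when the fibers degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent{\footnotesize 2020 Mathematics Subject Classification\ \
Primary: 57S05\ \ Secondary: 57S15, 53C12, 58K70}

\section{Introduction}

Suppose that a closed smooth manifold $M$ is partitioned into compact fibers, with quotient map $\pi\colon M\to X$. The diffeomorphisms that carry each fiber onto a fiber form a group $\Diff_f(M)$, which we give the $C^\infty$-topology. In \cite{KM}, J.~Kalliongis and D.~McCullough used a method of R.~Palais \cite{P} to show that the projection of $\Diff_f(M)$ to the diffeomorphism group of $X$ is locally trivial when $\pi$ is a fiber bundle. They proved the same when $X$ is an orbifold covered by a manifold and $\pi$ is covered by a fiber bundle (see also \cite[Chapter~3]{HKMR}). These hypotheses force all fibers to have the same dimension, and they exclude even some Seifert fiberings of lens spaces. We remove both limitations.

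Call the partition a \emph{Riemannian fibering} if its fibers are either the orbits of a smooth action of a compact Lie group, or the leaves of a singular Riemannian foliation whose leaves are closed. Then $X$ is usually not an orbifold. A function $f$ on $X$ is called smooth when $f\pi$ is smooth, and $\Diff(X)$ is the group of homeomorphisms $\varphi$ with $\varphi^*C^\infty(X)=C^\infty(X)$. It has the coarsest topology for which $\varphi\mapsto f\varphi\pi\in C^\infty(M)$ is continuous for every smooth $f$. The subgroup $\Diff_\ell(X)$ consists of the $\varphi$ such that $\varphi$ and $\varphi^{-1}$ are covered by local diffeomorphisms near each point of $M$. This is the counterpart of the group of orbifold diffeomorphisms used in \cite{KM}, whose elements lift to charts by definition. In section~\ref{quotients} we prove

\medskip
\noindent{\bf Projection Theorem} (Theorem~\ref{riemannian}) {\em For every Riemannian fibering, $\Diff_f(M)\to\Diff_\ell(X)$ is locally trivial.}
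\medskip

\noindent As in \cite{KM}, a locally trivial map need not be onto, but its image is open and closed. For group actions, one need not assume that local lifts exist, and the global lifts can be made equivariant. Write $\Diff_G(M)$ for the diffeomorphisms commuting with $G$.

\medskip
\noindent{\bf Equivariant Projection Theorem} (Corollary~\ref{equivariant}) {\em For every smooth action of a compact Lie group $G$ on a closed manifold $M$, the map $\Diff_G(M)\to\Diff(M/G)$ is locally trivial, and $\Diff(M/G)$ is locally contractible.}
\medskip

Both results come from a theorem about maps whose fibers need not even be manifolds. We call $p\colon M\to N$ \emph{conical} if along each fiber it is given, in suitable coordinates, by finitely many weighted homogeneous polynomial maps; section~\ref{conical} has the precise definition. Morse--Bott functions, Lefschetz fibrations with at most one critical point per fiber, and stable maps to surfaces are conical. Let $\Aut(p)$ be the group of pairs $(F,\varphi)\in\Diff(M)\times\Diff(N)$ with $pF=\varphi p$.

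\medskip
\noindent{\bf Conical Projection Theorem} (Theorem~\ref{main}) {\em If $p\colon M\to N$ is a conical map of closed manifolds, then $\Aut(p)\to\Diff(N)$ has closed image and is locally trivial over it. The image is open in the group of diffeomorphisms preserving $p(M)$ if and only if every vector field tangent to $p(M)$ lifts to $M$.}
\medskip

\noindent In section~\ref{examples} we show that local triviality can fail for a smooth map with a single critical point. We also show that the Restriction Theorem of \cite{KM}, unlike the Projection Theorem, is false for general compact group actions.

Several special cases were known. W.~Neumann and F.~Raymond \cite{NR} had results of this kind for homeomorphisms and torus actions. W.~Curtis \cite{Cu} treated free actions, and K.~Abe \cite{Abe} studied $\Diff_G(M)$ when $M/G$ is an interval. Recently T.~Rot and A.~Schmeding \cite{RS} obtained a principal bundle of this kind for the frame bundle of an orbifold. When $\dim N=1$, S.~Maksymenko \cite{Mak} constructed cross-sections of $\Aut(p)\to\Diff(N)$ under a local hypothesis weaker than ours.

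For arbitrary compact group actions, the closest earlier result is the isotopy lifting theorem of G.~Schwarz \cite{S2}. It followed work of E.~Bierstone \cite{B}, and has been extended to proper actions \cite{Ka} and to a class of proper groupoids \cite{dHV}. These theorems lift a \emph{given smooth isotopy} of the quotient. For local triviality one must show that a diffeomorphism close to the identity is isotopic to it in the first place, by an isotopy depending continuously on the diffeomorphism. Constructing that isotopy is the main work here.

Schwarz's lifting theorem is used only to pass from $\Diff_\ell(X)$ to $\Diff(X)$. We can make this passage for group actions, and for foliations whose slices are homogeneous or polar. For the remaining foliations we show that it is equivalent to a foliated version of Schwarz's theorem, which we do not prove.

Our method replaces the exponential maps of \cite{P,KM} by rescaling in the directions transverse to a stratum. Rescaling is the familiar Alexander trick, which was applied to automorphisms of quotients in \cite{S3}. The induction over strata follows the pattern of L.~Siebenmann's work on homeomorphisms \cite{Si}, and the strata, defined in section~\ref{conical}, resemble K.~Saito's logarithmic strata \cite{Sa}. There are two obstacles: the rescaled maps may diverge, and their limit must be joined to the identity through liftable maps. Section~\ref{jets} removes both by a factorization in a jet group. Section~\ref{rescale} constructs the isotopy in one chart, and section~\ref{project} makes it global. Manifolds with boundary are considered in section~\ref{boundary}; we do not reproduce the finer control of supports and boundary values in \cite{KM}.

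Outside section~\ref{boundary}, $M$ and $N$ are closed. We write $U\Subset U'$ when $U$ has compact closure in $U'$, and $\exp\xi$ for the time-one map of a vector field $\xi$. Balls are open, round, and centered at the origin. A smooth object depends \emph{regularly} on $\varphi$ if it is continuous in $\varphi$ for the $C^\infty$-topologies and varies smoothly along smooth paths of $\varphi$'s. Composition, inversion, continuous linear maps and integration of vector fields preserve regular dependence.

\section{Conical maps and their strata}\label{conical}

Positive integer weights $d_1,\dots,d_m$ on the coordinates of $\R^m$ determine dilations and an Euler field,
\[
\delta_s(w)=(s^{d_1}w_1,\dots,s^{d_m}w_m),\qquad E=\sum d_iw_i\,\partial/\partial w_i .
\]
The monomial $w^\gamma$ has weight $\sum\gamma_jd_j$, and the field $w^\gamma\partial/\partial w_i$ has weight $\sum\gamma_jd_j-d_i$. Thus $[E,\xi]=j\xi$ when $\xi$ has weight $j$. A polynomial map $\rho\colon\R^n\to\R^m$ is a \emph{model} if $\rho\delta'_s=\delta_s\rho$, where the $\delta'_s$ are the dilations for some positive integer weights on $\R^n$.

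A proper smooth map $p$ is \emph{conical at} a point $b$ of its target if there are weighted coordinates centered at $b$ and finitely many models $\rho_\alpha$ with the following property: near each $x\in p^{-1}(b)$, in some coordinates centered at $x$, the map $p$ equals one of the $\rho_\alpha$. We discard any model that does not occur. The map is \emph{conical} if it is conical at every point. For instance, the models of a Morse--Bott function are $v_1$ and the forms $\sum\pm v_i^2$, with weight~$2$ on the target.

Fix a conical map $p\colon M\to N$, and put $X=p(M)$. A vector field $\xi$ on an open set $U\subseteq N$ is \emph{liftable} if $dp\circ\eta=\xi\circ p$ for some field $\eta$ on $p^{-1}(U)$. Lifts can be combined by a partition of unity, so it is enough that they exist near each point of $p^{-1}(U)$. Liftable fields are closed under brackets and under multiplication by smooth functions. A diffeomorphism $\varphi\colon U\to U'$ is \emph{locally liftable} if near each point of $p^{-1}(U)$ there is a local diffeomorphism $F$ with $pF=\varphi p$, and the same holds for $\varphi^{-1}$. Such a $\varphi$ carries liftable fields to liftable fields.

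A field is \emph{tangent to $X$} if every integral curve that meets $X$ lies in $X$. Since $p$ is proper, an integral curve of a lift of $\xi$ exists for as long as the curve of $\xi$ beneath it. So a liftable field is tangent to $X$, and its flow is locally liftable. We say that $p$ has the \emph{lifting property} if, conversely, every field on an open set that is tangent to $X$ is liftable. We use the same terms for other proper maps.

The \emph{rank} of $b\in N$ is the dimension of the space of vectors $\xi(b)$, for $\xi$ liftable near $b$. The set $N_k$ of points of rank at most $k$ is closed. It is preserved by any diffeomorphism that preserves the liftable fields.

\begin{lemma}\label{chart}
Let $b$ have rank $k$. There is a chart $B\times D$ centered at $b$, where $B\subset\R^k$ and $D\subset\R^m$ are balls, over which $p$ is isomorphic to $1\times q\colon B\times Y\to B\times D$ for a proper map $q$. Moreover:
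\begin{enumerate}
\item[\rm(i)] $q$ is conical at $0$ in the coordinates of $\R^m$, and $Y$ is covered by finitely many coordinate patches on each of which $q$ equals one of its models;
\item[\rm(ii)] $E$ is liftable for $q$, and every field liftable for $q$ near $0$ vanishes at $0$;
\item[\rm(iii)] $N_k\cap(B\times D)=B\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $q$ equal to the restriction of $p$ over a weighted chart at $b$. Suppose that some field $\xi$, with a lift $\eta$, does not vanish at $0$; say $(\xi w_1)(0)\ne0$. For a small ball $D'$ in the hyperplane $w_1=0$, the set $Y'=q^{-1}(D')$ is a hypersurface transverse to $\eta$. The maps $(t,w)\mapsto\exp(t\xi)(w)$ and $(t,x)\mapsto\exp(t\eta)(x)$ identify $q$, over a neighborhood of $0$, with the product of an interval and the restriction $q'\colon Y'\to D'$.

We claim that $q'$ is conical at $0$. The first component of any model $\rho$ of $q$ has nonzero differential at $0$, so it contains a linear term, say in $v_1$. By homogeneity and the positivity of the weights, $v_1$ occurs in none of its other terms. Its zero set is therefore the graph of a weighted homogeneous polynomial in the other variables. Substituting this polynomial for $v_1$ in the remaining components of $\rho$ gives a model for $q'$, which proves the claim.

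Repeat this until all liftable germs vanish at $0$. By properness, we may shrink $D$ so that (i) holds. In each patch the Euler field of the source lifts $E$, which gives (ii). If $(\xi',\xi'')$ is liftable for $1\times q$, then each $\xi''(y,\cdot)$ is liftable for $q$. So the rank is $\dim B$ on $B\times\{0\}$. Elsewhere it is larger, because $(0,E)$ and the coordinate fields of $B$ are liftable.
\end{proof}

We call $B\times D$ a \emph{cone chart}. To lift fields continuously we use the following theorem. Multiplication by a matrix of real analytic functions on an open set $\Omega$ of a Euclidean space gives a map $C^\infty(\Omega)^n\to C^\infty(\Omega)^m$ whose image is closed (Malgrange \cite[Chapter~VI]{Mal}), and the surjection onto that image has a continuous linear right inverse (Bierstone and Schwarz \cite[\S0.1]{BS}).

\begin{lemma}\label{operator}
Let $B\times D$ be a cone chart, and let $B'\subseteq B$ and $D'\subseteq D$ be open.
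\begin{enumerate}
\item[\rm(i)] The fields on $D'$ liftable for $q$ form a closed subspace, on which there is a continuous linear operator $\Lambda$ assigning a lift to each field.
\item[\rm(ii)] A field $(\xi',\xi'')$ on $B'\times D'$ is liftable if and only if every $\xi''(y,\cdot)$ is liftable for $q$. These fields also form a closed subspace with a continuous linear lifting operator.
\item[\rm(iii)] If $\xi$ is liftable for $q$ near $0$, then each weighted homogeneous part of its Taylor series at $0$ is liftable over all of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Intersect the patches of lemma~\ref{chart}(i) with $q^{-1}(D')$. A field $\xi$ is liftable exactly when, on each of these sets, $\xi\circ q$ is in the image of multiplication by the Jacobian matrix of $q$. This is a closed condition. If $\sigma_i$ are the right inverses and $\lambda_i$ is a partition of unity subordinate to the patches, put $\Lambda\xi=\sum\lambda_i\sigma_i(\xi\circ q)$. This proves (i). For (ii), the lift at $(y,x)$ is
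\begin{equation}\label{lift}
\bigl(\xi'(y,q(x)),\ \Lambda(\xi''(y,\cdot))(x)\bigr).
\end{equation}
It is smooth because a continuous linear map takes smooth families to smooth families.

For (iii), expand an equation $\xi\circ\rho_\alpha=d\rho_\alpha\cdot\eta$ at $0$ and compare weights. This gives polynomial identities $\xi_j\circ\rho_\alpha=d\rho_\alpha\cdot\eta_j$ between the parts of weight $j$, and these hold throughout every patch.
\end{proof}

\section{Jets transverse to a stratum}\label{jets}

Let $\Diff_\ell(N)$ be the group of locally liftable diffeomorphisms of $N$, and $\Diff(N,X)$ the larger group of those with $\varphi(X)=X$. Through theorem~\ref{section}, we treat two cases together.

\smallskip
\noindent{\sl Case A:} $\G=\Diff_\ell(N)$.

\noindent{\sl Case B:} $\G=\Diff(N,X)$, and $p$ has the lifting property.
\smallskip

\noindent In both cases $\G$ preserves the liftable fields, and hence each $N_k$.

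Fix a cone chart $B\times D$. A germ of a diffeomorphism of $(\R^m,0)$ is \emph{admissible} if, in case~A, it is locally liftable for $q$, or, in case~B, it preserves the germ of $q(Y)$. Admissible germs form a group, which contains the flows of liftable fields. They preserve the liftable germs of fields. In case~B this holds because $q$ inherits the lifting property from $1\times q$.

\begin{lemma}\label{transverse}
Let $\varphi\in\G$ take $(y,0)$ to a point of $B\times\{0\}$, and let $\theta_y(w)$ be the $D$-component of $\varphi(y,w)$. If $\theta_y$ is a local diffeomorphism at $0$, then it is admissible.
\end{lemma}

\begin{proof}
In case~B this is clear, since $X\cap(B\times D)=B\times q(Y)$. In case~A, note that near $w=0$ the image of $\{y\}\times D$ is a graph $\{(\gamma(w),w)\}$. The preimages of these two submanifolds are $\{(y,x)\}$ and $\{(\gamma(q(x)),x)\}$, and each projects diffeomorphically onto an open subset of $Y$. Local lifts of $\varphi$ and $\varphi^{-1}$ restrict to local diffeomorphisms between the preimages, which cover $\theta_y$ and $\theta_y^{-1}$.
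\end{proof}

Assume $m>0$, put $r=\max d_i$, and let $J$ be the Lie group of $r$-jets of diffeomorphisms of $(\R^m,0)$. Its Lie algebra $\mathfrak j$ consists of the $r$-jets of fields vanishing at $0$, and is graded by weight. The exponential map is given by flows, and the adjoint action by pushing fields forward. A field of weight at most $0$ has polynomial degree at most $r$, and we identify it with its jet.

\begin{lemma}\label{factor}
There are a closed subgroup $H\subseteq J$ containing the jets of all admissible germs, a neighborhood $\mathcal W$ of $1$ in $H$, and smooth maps $a$ and $c$ from $\mathcal W$ to the sum of the nonpositive weight spaces of $\mathfrak j$, with $a(1)=c(1)=0$, such that the following hold. If $\theta$ is admissible with jet $h\in\mathcal W$, then
\begin{enumerate}
\item[\rm(i)] $a=a(h)$ and $c=c(h)$ are liftable over $D$, and
\item[\rm(ii)] the Taylor series of the $i$th component of $\theta\circ\exp(-a)\circ\exp(-c)$ is $w_i$ plus terms of weight greater than $d_i$.
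\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak g\subseteq\mathfrak j$ be the subalgebra of jets of liftable germs, and let $H$ be its normalizer in $J$. Then $H$ is closed and contains the jets of admissible germs. Its Lie algebra $\mathfrak h$ contains $\mathfrak g$, hence $E$, and so is graded. Write $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_0\oplus\mathfrak h_-$ according to the sign of the weight. By the inverse function theorem, each $h\in H$ near $1$ factors as
\[
h=\exp(e)\exp(c)\exp(a),\qquad e\in\mathfrak h_+,\quad c\in\mathfrak h_0,\quad a\in\mathfrak h_-,
\]
with $e,c,a$ small and smooth in $h$. The germ in (ii) has $r$-jet $\exp(e)$, and monomials of degree greater than $r$ have weight greater than every $d_i$. This proves (ii).

If $\xi\in\mathfrak h$ has weight $j<0$, then $j\xi=[E,\xi]\in\mathfrak g$. So $\xi$ is a homogeneous part of the Taylor series of a liftable germ. By lemma~\ref{operator}(iii), $a$ is liftable over $D$.

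It remains to treat $c$. The germ $\theta'=\theta\circ\exp(-a)$ is admissible, with jet $\exp(e)\exp(c)$. Hence
\begin{equation}\label{limit}
\delta_s^{-1}\theta'\delta_s\longrightarrow\exp(c)\quad\text{and}\quad
\delta_s^{-1}(\theta')^{-1}\delta_s\longrightarrow\exp(-c)\quad\text{as }s\to0,
\end{equation}
both in $J$ and, by Taylor's theorem, pointwise on $\R^m$. In each case we will find a closed subgroup $H'\subseteq J$, independent of $\theta$, which contains $\exp(c)$ and whose Lie algebra contains only liftable fields in weight $0$. This suffices, because a sufficiently small $c$ with $\exp(c)\in H'$ belongs to the Lie algebra of $H'$, and we may shrink $\mathcal W$.

\smallskip
\noindent{\sl Case A.} Let $O_\alpha$ be the orbit of the $r$-jet of $\rho_\alpha$ under the group of $r$-jets of coordinate changes at the origin of the source. Let $H'$ consist of the elements of $J$ that preserve $\bigcup O_\alpha$ under composition on the left. By the Tarski--Seidenberg theorem, $H'$ is semialgebraic. It therefore has interior points in its closure, and being a subgroup, it is closed. It contains the $\delta_s$. It also contains the jet of every admissible germ $\theta'$, since a local lift $F$ gives an equation $\theta'\rho_\alpha=\rho_\beta F$, and likewise for the inverse. By \eqref{limit}, it contains $\exp(c)$.

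Let $\xi$ have weight $0$ and lie in the Lie algebra of $H'$. The divisible group $\{\exp(t\xi)\}$ permutes the finitely many orbits $O_\alpha$, so it preserves each. Thus the jet of $\xi\circ\rho_\alpha$ is tangent to $O_\alpha$. This means that for some polynomial field $\eta$, the map $\xi\circ\rho_\alpha-d\rho_\alpha\cdot\eta$ has zero $r$-jet. The terms of weight $d_i$ in its $i$th component have degree at most $r$, so they vanish. Hence $\xi\circ\rho_\alpha=d\rho_\alpha\cdot\eta_0$, where $\eta_0$ is the weight $0$ part of $\eta$. This holds for every $\alpha$, so $\xi$ is liftable over $D$.

\smallskip
\noindent{\sl Case B.} Since $E$ is tangent to $q(Y)$, we have $q(Y)=\Gamma\cap D$ for a closed set $\Gamma\subseteq\R^m$ invariant under all $\delta_s$, $s>0$. The centralizer of the dilations in $J$ is the group of polynomial automorphisms of $\R^m$ whose $i$th component has weight $d_i$. Let $H'$ be its closed subgroup preserving $\Gamma$. The pointwise limits \eqref{limit} show that $\exp(c)\in H'$. A field in the Lie algebra of $H'$ is tangent to $\Gamma$, so it is liftable over $D$.
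\end{proof}

\section{The rescaling isotopy}\label{rescale}

\begin{lemma}\label{isotopy}
Let $B\times D$ be a cone chart, and let $Q\Subset Q'=B'\times D'\Subset B\times D$ be products of balls. For $\varphi$ near $1$ in $\G$ there is a smooth family of imbeddings $\Phi_t\colon Q'\to B\times D$, $0\le t\le1$, depending regularly on $\varphi$, such that
\begin{enumerate}
\item[\rm(i)] $\Phi_0$ is the inclusion and $\Phi_1=\varphi|_{Q'}$;
\item[\rm(ii)] $Q\Subset\Phi_t(Q')$, and the velocity field $\xi_t=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ is liftable over $Q$;
\item[\rm(iii)] if $y\in B'$ and $\varphi$ is the identity on $\{y\}\times D'$, then so is every $\Phi_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each map constructed below is the identity when $\varphi=1$, and depends regularly on $\varphi$. So on any prescribed compact product of balls in $B\times D$, it is defined and is an imbedding once $\varphi$ is near enough to $1$. The same remark gives $Q\Subset\Phi_t(Q')$.

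By lemma~\ref{chart}(iii), $\varphi(y,0)=(f(y),0)$ for a map $f$ near the identity. Put
\[
A_t(y,w)=\bigl((1-t)y+tf(y),\,w\bigr).
\]
If $m=0$, take $\Phi_t=A_t$. Otherwise apply lemma~\ref{factor} to the germs $\theta_y$ of lemma~\ref{transverse}. This gives fields $a_y$ and $c_y$, smooth in $y$. Put
\[
R_t(y,w)=\bigl(y,\,\exp(tc_y)\exp(ta_y)(w)\bigr),\qquad \chi=A_1^{-1}\varphi R_1^{-1}.
\]
Then $\chi(y,0)=(y,0)$, and the $D$-component of $\chi(y,\cdot)$ is $\theta_y\exp(-a_y)\exp(-c_y)$.

Let the dilations act on the second factor of $B\times D$, and define $\chi_t=\delta_t^{-1}\chi\delta_t$ for $t>0$. Its $B$-component extends smoothly to $t=0$, with value $y$. Its $w_i$-component is $t^{-d_i}g_i(t,y,w)$, where $g_i(t,y,w)$ is the $w_i$-component of $\chi(y,\delta_tw)$. By lemma~\ref{factor}(ii), $g_i=t^{d_i}w_i+O(t^{d_i+1})$. Therefore
\[
t^{-d_i}g_i(t,y,w)=\int_0^1\frac{(1-u)^{d_i-1}}{(d_i-1)!}\,(\partial_t^{d_i}g_i)(ut,y,w)\,du .
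\]
This shows that $\chi_t$ extends smoothly to $t=0$ with $\chi_0=1$, and that the whole family depends regularly on $\varphi$. Now set
\[
\Phi_t=A_t\,\chi_t\,R_t .
\]
Property (i) is immediate. Under the hypothesis of (iii) we have $f(y)=y$ and $a_y=c_y=0$, so all three factors are the identity on $\{y\}\times D'$.

For (ii), suppose first that $t>0$. The fields $(0,a_y)$ and $(0,c_y)$ are liftable by lemmas~\ref{factor}(i) and~\ref{operator}(ii). So $R_t$ is locally liftable and has liftable velocity, and the same is clearly true of $A_t$. The dilations are locally liftable because $E$ is liftable. Since $\varphi$ preserves liftable fields, so do $\chi$ and $\chi_t$. From $\partial_t\delta_t=t^{-1}E\circ\delta_t$ we obtain
\[
(\partial_t\chi_t)\circ\chi_t^{-1}=t^{-1}\bigl((\chi_t)_*E-E\bigr),
\]
which is thus liftable. The velocity of $\Phi_t$ is the sum of the velocities of its three factors, each pushed forward by the factors to its left. Hence $\xi_t$ is liftable for $t>0$. The liftable fields on $Q$ form a closed subspace, so $\xi_0$ is liftable as well.
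\end{proof}

\section{Projection for conical maps}\label{project}

Let $K$ be a compact Lie group, possibly trivial, acting smoothly on $M$ and preserving each fiber of $p$. Let $\Aut_K(p)$ consist of the $(F,\varphi)\in\Aut(p)$ for which $F$ commutes with $K$.

Call a compact set $C\subseteq N$ \emph{good} if there are an open set $O\supseteq C$ and a neighborhood $\mathcal U$ of $1$ in $\G$ with the following property. To each $\varphi\in\mathcal U$ one can assign, regularly, a smooth path $(F_t,\psi_t)$ in $\Aut_K(p)$ which starts at the identity, is constant when $\varphi=1$, and has $\psi_1=\varphi$ on $O$. Note that $O$ does not depend on $\varphi$.

\begin{lemma}\label{step}
Let $C\subseteq N_k$ be good, let $B\times D$ be a cone chart with $\dim B=k$, and let $B_1\Subset B$ be a ball. Then $C\cup(\overline{B_1}\times\{0\})$ is good.
\end{lemma}

\begin{proof}
Take $O$ and $(F_t,\psi_t)$ for $C$. Then $\varphi'=\psi_1^{-1}\varphi$ lies in $\G$ and is the identity on $O$. Choose balls $B_1\Subset B_2\Subset B_3\Subset B$. The set $Z=\{y\in\overline{B_2}\mid(y,0)\in C\}$ is compact, so there are an open neighborhood $Z'$ of $Z$ in $B_3$ and a ball $D_3\Subset D$ with $Z'\times D_3\subseteq O$. Choose balls $D_1\Subset D_2\Subset D_3$, and put $Q_i=B_i\times D_i$. Let $\beta$ be a smooth function with compact support in $Q_2$ that equals $1$ near $\overline{Q_1}$.

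Apply lemma~\ref{isotopy} to $\varphi'$ and $Q_2\Subset Q_3$, obtaining $\Phi_t$ and $\xi_t$. Lift $\xi_t$ by formula~\eqref{lift}, multiply the lift by $\beta p$, extend it by zero, and average it over $K$. The result is a $K$-invariant time-dependent field on $M$ which lifts $\beta\xi_t$. Integrating the two fields gives a path $(F'_t,\psi'_t)$ in $\Aut_K(p)$. It depends regularly on $\varphi$ and is constant when $\varphi=1$.

For $\varphi$ near $1$, the sets $\Phi_t(Q_1)$ stay where $\beta=1$. Thus $\psi'_t=\Phi_t$ on $Q_1$, and $\psi'_1=\varphi'$ there. By lemma~\ref{isotopy}(iii), $\beta\xi_t$ vanishes on the open set
\[
O_1=(Z'\times D_3)\cup(N-\operatorname{supp}\beta).
\]
This set contains $C$, because $C$ meets the chart only in $B\times\{0\}$. So $\psi'_1=1=\varphi'$ on $O\cap O_1$. The path $(F_tF'_t,\psi_t\psi'_t)$ and the open set $(O\cap O_1)\cup Q_1$ are as required.
\end{proof}

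\begin{theorem}\label{section}
In both cases A and B, the set $N$ is good. In particular, $\Aut_K(p)\to\G$ has a regular local cross-section at $1$ taking $1$ to $1$, and $\G$ is locally contractible.
\end{theorem}

\begin{proof}
The empty set $N_{-1}$ is good. If $N_{k-1}$ is good, then so is $N_k\cap O'$ for a small compact neighborhood $O'$ of $N_{k-1}$. The compact set $N_k-\operatorname{int}O'$ consists of points of rank $k$, so it is covered by finitely many sets $B_1\times\{0\}$ as in lemma~\ref{step}. Adding them one at a time shows that $N_k$ is good. For $k=\dim N$ we have $N_k=N$. The cross-section is $\varphi\mapsto(F_1,\psi_1)$, and the paths $\psi_t$ contract $\mathcal U$ in $\G$ while fixing $1$.
\end{proof}

The first part of the next statement is a case of Palais' criterion \cite{P}, and the second is a standard fact about Polish groups.

\begin{proposition}\label{groups}
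Let $\Pi\colon\mathcal A\to\mathcal B$ be a continuous homomorphism of topological groups with a continuous local cross-section at $1$. Then its image is open and closed, and $\Pi$ is a locally trivial principal bundle over it. If $\mathcal A$ is Polish, the image is also closed in any metrizable group containing $\mathcal B$ as a topological subgroup.
\end{proposition}

\begin{proof}
If $\sigma$ is the cross-section, then $(\varphi,g)\mapsto\sigma(\varphi)g$, for $g\in\ker\Pi$, is a local trivialization. Its translates cover the image. If $\mathcal A$ is Polish, then so is the image $\mathcal A/\ker\Pi$. It is then a dense $G_\delta$ in its closure, which is consequently a Baire space and cannot contain a second, disjoint coset.
\end{proof}

\begin{theorem}\label{main}
Let $p\colon M\to N$ be conical, and let $K$ be as above.
\begin{enumerate}
\item[\rm(i)] $\Aut_K(p)\to\Diff_\ell(N)$ is locally trivial, and its image is closed in $\Diff(N)$.
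\item[\rm(ii)] The image is open in $\Diff(N,X)$ if and only if $p$ has the lifting property.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Aut_K(p)$ is closed in $\Diff(M)\times\Diff(N)$, so it is Polish. Theorem~\ref{section} and proposition~\ref{groups} give (i) and the ``if'' part of (ii).

Suppose that the image is open, and let $\xi$ be tangent to $X$. Liftability is a local question, and multiplication by a cutoff function preserves tangency, so we may assume that $\xi$ is defined on $N$. For small $t$, the regular cross-section of case~A lifts $\exp(t\xi)$ to a smooth path $F_t$ with $F_0=1$. Its derivative at $t=0$ lifts $\xi$.
\end{proof}

\section{Orbit spaces and leaf spaces}\label{quotients}

Let $\pi\colon M\to X$ be a Riemannian fibering, and let $L$ be a fiber. A normal space $V$ of $L$ carries the \emph{slice partition}, obtained by intersecting the fibers with a small normal disc and extending by homotheties. We need two facts about it.

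\begin{enumerate}
\item[(1)] A tube around $L$ is a bundle over $L$ whose fiber is a ball in $V$, and whose structure group consists of orthogonal maps preserving each member of the slice partition. The fibers of $\pi$ in the tube are the subbundles determined by these members.
\item[(2)] The algebra of polynomials constant on the members has finitely many homogeneous generators $\rho_1,\dots,\rho_l$ of positive degree. The members are the level sets of $\rho=(\rho_1,\dots,\rho_l)$, and every smooth function on $V$ constant on them is a smooth function of $\rho$.
\end{enumerate}

\noindent For group actions these are the slice theorem and the theorems of Hilbert and Schwarz \cite{S1}. For foliations they are due to Lytchak and Radeschi \cite{LR} and to Mendes and Radeschi \cite{MR}; disconnected members are treated in \cite[\S3.1]{MR}. We always choose a minimal set of generators. By (1), $\rho$ extends to a smooth map $\bar\rho$ on the tube which is constant on fibers.

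\begin{lemma}\label{imbed}
There is an imbedding $\iota\colon X\to\R^n\subset S^n$, for some $n$, such that $C^\infty(X)=\iota^*C^\infty(S^n)$ and $p=\iota\pi\colon M\to S^n$ is conical. Along $L$ it has the single model $(z,v)\mapsto(\rho(v),0)$, where $z$ is a local coordinate on $L$.
\end{lemma}

\begin{proof}
Choose finitely many tubes, with maps $\bar\rho^{\,i}$, and radial bump functions $\beta_i$ supported in them and equal to $1$ on smaller open tubes that cover $M$. Let $\iota$ have the components $\beta_i$ and $\beta_i\bar\rho^{\,i}$. It is injective, and hence a topological imbedding. By (2), each smooth function on $X$ is locally a smooth function of $\iota$, and by a partition of unity on $S^n$ it is globally one.

Near $L$ we therefore have $p=h\bar\rho$ and $\bar\rho=gp$ for smooth maps $g$ and $h$. So $gh-1$ vanishes on $\rho(V)$ near $0$. Give the $j$th coordinate of $\R^l$ the weight $\deg\rho_j$. Then each homogeneous part of the Taylor series of a component of $gh-1$ is a relation among the $\rho_j$. By minimality, no such relation has a linear term. Thus $d(gh)_0=1$, and $h$ is an immersion at $0$. Choose coordinates on $S^n$ in which $h(w)=(w,0)$, and give all the other coordinates, in both source and target, weight $1$.
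\end{proof}

Identify $X$ with $\iota(X)$, and put $N=S^n$. Fix a closed ball in $\R^n$ with $X$ in its interior. Restriction maps the Fr\'echet space of smooth maps $\R^n\to\R^n$ supported in this ball onto $C^\infty(X)^n$. A continuous linear surjection of Fr\'echet spaces has a continuous right inverse, by Michael's selection theorem \cite{Mi}. Choose one, $\varepsilon$, with $\varepsilon(0)=0$. For $\varphi\in\Diff(X)$ put
\[
\widehat\varphi=1+\varepsilon(\iota\varphi-\iota).
\]
This is a smooth self-map of $N$ which extends $\varphi$ and depends continuously on it. For $\varphi$ near $1$, it belongs to $\Diff(N,X)$, and it belongs to $\Diff_\ell(N)$ exactly when $\varphi\in\Diff_\ell(X)$. These extensions show that composition in $\Diff(X)$ is continuous, and that inversion is continuous at $1$ and hence everywhere. So $\Diff(X)$ is a topological group. It is metrizable, since $\varphi\mapsto\iota\varphi\pi$ imbeds it in $C^\infty(M)^n$.

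\begin{theorem}\label{riemannian}
Let $\pi\colon M\to X$ be a Riemannian fibering. Let $K$ be a compact Lie group, possibly trivial, acting smoothly on $M$ and preserving each fiber, and let $\mathcal A=\Diff_f(M)\cap\Diff_K(M)$.
\begin{enumerate}
\item[\rm(i)] $\mathcal A\to\Diff_\ell(X)$ is locally trivial, its image is closed in $\Diff(X)$, and $\Diff_\ell(X)$ is locally contractible.
\item[\rm(ii)] $\mathcal A\to\Diff(X)$ is locally trivial if and only if $p$ has the lifting property. In that case $\Diff(X)$ is locally contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply theorem~\ref{section} to $\widehat\varphi$, using case~A for (i) and case~B for (ii). The resulting $F_t$ lie in $\mathcal A$, and $F_1$ induces $\varphi$. This gives the local cross-sections and contractions. Since $\mathcal A$ is closed in $\Diff(M)$, proposition~\ref{groups} applies.

Conversely, suppose that $\mathcal A\to\Diff(X)$ is locally trivial. Then its image is open. Since restriction $\Diff(N,X)\to\Diff(X)$ is continuous, the image of $\Aut_K(p)$ is open in $\Diff(N,X)$. Now use theorem~\ref{main}(ii).
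\end{proof}

A slice partition is \emph{homogeneous} if it consists of the orbits of a compact subgroup of $O(V)$. It is \emph{polar} if some linear subspace meets every component of every member, always orthogonally. The lifting theorem of Schwarz \cite[Theorem~0.2]{S2} says the following: for compact $G\subseteq O(V)$, a derivation of $C^\infty(V)^G$ which preserves the ideal of each orbit-type stratum is induced by a smooth $G$-invariant vector field.

\begin{proposition}\label{lifting}
If each slice partition is homogeneous or polar, then $p$ has the lifting property.
\end{proposition}

\begin{proof}
By lemma~\ref{imbed} and a cutoff, it suffices to lift to $V$ a compactly supported field $\xi$ tangent to $\rho(V)\times\{0\}$. By (2), $\xi$ induces a derivation $\partial$ of the smooth functions constant on the members.

Suppose that the members are the orbits of $G$, and let $f$ be an invariant function vanishing on the stratum of a point $v$. Split the slice at $v$ as $V_1\oplus V_2$, where $V_1$ is the fixed subspace of $G_v$, so that the stratum is given by $v_2=0$. Let $u$ be an invariant function equal to $|v_2|^2$ near the orbit of $v$. Since $V_2$ has no nonzero invariant linear forms, $|f|\le\lambda u$ near that orbit for some constant $\lambda$. So $u$ and $\lambda u+f$ both have a local minimum at $[v]\in V/G$, and their derivatives along the flow of $\xi$ vanish there. Hence $(\partial f)(v)=0$, and Schwarz's theorem provides the lift.

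Now suppose that the partition is polar, with subspace $\Sigma$. The components of its members form an isoparametric foliation. By Terng \cite{T}, its leaves meet $\Sigma$ in the orbits of a finite reflection group $W$, and the polynomials constant on its leaves restrict isomorphically onto $\R[\Sigma]^W$. Let $\sigma=(\sigma_i)$ be homogeneous generators of these polynomials. The components of each member are permuted transitively by a finite group of isometries of the chamber $\Sigma/W$ fixing the origin \cite[\S3.1]{MR}. So the members meet $\Sigma$ in the orbits of a finite linear group $W'\supseteq W$, and $\rho|_\Sigma$ generates $\R[\Sigma]^{W'}$.

By the homogeneous case, $\xi$ lifts to a $W'$-invariant field on $\Sigma$. Every smooth $W$-invariant field on $\Sigma$ has the form $\sum g_i(\sigma)\nabla\sigma_i$ with $g_i$ smooth \cite{So,Po}. The same formula defines a field $\eta$ on $V$, which is tangent to $\Sigma$. The functions $\langle\nabla\sigma_i,\nabla\sigma_j\rangle$ are constant on leaves, and hence so is $d\rho\cdot\eta$. The equation saying that $\eta$ lifts $\xi$ holds on $\Sigma$, so it holds on $V$.
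\end{proof}

\begin{corollary}\label{equivariant}
Let a compact Lie group $G$ act smoothly on $M$. Then the maps from $\Diff_G(M)$ and from $\Diff_f(M)$ to $\Diff(M/G)$ are locally trivial, and $\Diff(M/G)$ is locally contractible.
\end{corollary}

The slices of a foliation with closed leaves are all polar exactly when its leaf space is a Riemannian orbifold \cite{LT}. So we also have

\begin{corollary}\label{orbifold}
If the leaf space $X$ of a singular Riemannian foliation with closed leaves is a Riemannian orbifold, good or bad, then $\Diff_f(M)\to\Diff(X)$ is locally trivial. In particular this holds for every Seifert fibering of a closed $3$-manifold.
\end{corollary}

A locally trivial map to a metrizable space has the homotopy lifting property for all spaces. For group actions, this reads as follows.

\begin{corollary}
Let $P$ be any space. Suppose that $\varphi\colon P\times[0,1]\to\Diff(M/G)$ is continuous, and that $F\colon P\times\{0\}\to\Diff_G(M)$ is a continuous lift of its initial values. Then $F$ extends to a continuous lift of $\varphi$.
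\end{corollary}

\section{Maps which are products near the boundary}\label{boundary}

In this section $M$ and $N$ are compact. We assume that they have collars such that $p^{-1}(\partial N\times[0,1))=\partial M\times[0,1)$ and $p=p_\partial\times1$ there. We also assume that $p_\partial$ is conical, and that $p$ is conical at each interior point of $N$.

\begin{theorem}
Let $S$ be a union of components of $\partial N$. The projection from the group of $(F,\varphi)\in\Aut_K(p)$ with $F=1$ on $p^{-1}(S)$ and $\varphi=1$ on $S$, to the group of $\varphi\in\Diff_\ell(N)$ with $\varphi=1$ on $S$, is locally trivial.
\end{theorem}

\begin{proof}
Define liftability and rank without requiring fields to be tangent to the boundary. At a boundary point, multiply a cone chart of $p_\partial$ by the collar interval. After shrinking, this gives a chart as in lemma~\ref{chart}, with $B$ a half-ball. Lemmas~\ref{operator}, \ref{transverse} and~\ref{factor} use $y$ only as a parameter, and are unchanged.

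In lemma~\ref{isotopy}, $f$ preserves the half-space and its boundary, so $A_t$ does too. So do $R_t$, $\chi$ and $\chi_t$. Hence $\xi_t$ is tangent to $\partial N$, its lift \eqref{lift} is tangent to $\partial M$, and the flows in lemma~\ref{step} exist. If $\varphi=1$ on $S$, then $\xi_t$ vanishes on $S$ by lemma~\ref{isotopy}(iii). Since $\Lambda$ is linear, the lift \eqref{lift} vanishes on $p^{-1}(S)$, as does its average over $K$. So every path in the induction of theorem~\ref{section} lies in the stated subgroup, and proposition~\ref{groups} applies.
\end{proof}

\section{Two counterexamples}\label{examples}

First we show that theorem~\ref{main} needs a hypothesis on the singularities.

\begin{proposition}
There is a smooth homeomorphism $p\colon S^1\to S^1$ with a single critical point such that $\Aut(p)\to\Diff(S^1)$ is not locally trivial over its image.
\end{proposition}

\begin{proof}
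In $\R/\Z$ let $I_n=[2^{-n-1},2^{-n}]$ for $n\ge1$, and let $J_n=[x_n,x'_n]$ be its middle third. We choose two smooth functions, each a sum of bump functions with rapidly decreasing coefficients. The first, $h_1\ge0$, vanishes at $0$ and on every $J_n$, and has integral at least $\ell_n$ over each outer third of $I_n$, for some $\ell_n\in(0,1/2]$. The second, $h_2$, vanishes at $0$, is positive elsewhere, and has $\epsilon_n=\int_{J_n}h_2\le\ell_n^{\,n}$. Let $p(x)=\int_0^x(h_1+h_2)$, regarded as a map onto a circle of the appropriate length.

Choose $\beta$ with compact support in $(-1,1)$ and $\beta(0)=1$, and put
\[
\varphi_n(u)=u+\epsilon_n\,\beta\bigl((u-p(x_n))/\ell_n\bigr).
\]
Since $\epsilon_n\ell_n^{-k}\to0$ for each $k$, we have $\varphi_n\to1$. The support of $\varphi_n$ lies in $p(I_n)$, so for large $n$ its unique lift $F_n=p^{-1}\varphi_np$ is a diffeomorphism. But $F_n$ fixes the left endpoint of $I_n$ and takes $x_n$ to $x'_n$, so its derivative is $2$ somewhere. Thus the $F_n$ do not converge to $1$.
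\end{proof}

For a submanifold $W$ that is a union of fibers, let $\Imb_f(W,M)$ be the space of imbeddings that take fibers onto fibers. In the setting of \cite{KM}, the restriction map $\Diff_f(M)\to\Imb_f(W,M)$ is locally trivial. This can fail when the dimension of the fibers varies.

\begin{proposition}
Let $U(2)$ act on $S^8\subset\C^2\oplus\C^2\oplus\R$ by $h(u,u',t)=(hu,hu',t)$, and let $W$ be the sphere $u'=0$. Then $\Diff_f(S^8)\to\Imb_f(W,S^8)$ is not locally trivial.
\end{proposition}

\begin{proof}
The orbits in $W$ are the level sets of $t$. So each $g\in SO(4)$ gives an element $(u,0,t)\mapsto(gu,0,t)$ of $\Imb_f(W,S^8)$. Suppose that it extends to $F\in\Diff_f(S^8)$, and let $A$ be the derivative of $F$ at $(0,0,1)$. In the coordinates $v=(u,u')$ we have $Av=\lim_{s\to0}F(sv)/s$. Hence $A$ takes orbits into orbits, and $AhA^{-1}$ preserves each orbit for every $h\in U(2)$.

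A real linear map preserving each orbit preserves $|u|^2$, $|u'|^2$ and the Hermitian product $\langle u,u'\rangle$. By the first two, it has the form $(h_1,h_2)$ with $h_i\in O(4)$. By the third, $h_1=h_2\in U(2)$. So $A$ normalizes $U(2)$, and so does its restriction $g$ to $\C^2\oplus0$. But $U(2)$ is not normal in the connected group $SO(4)$, so there are $g$ arbitrarily near $1$ which do not extend. The image of the restriction map is therefore not open.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Abe} K. Abe, On the homotopy types of the groups of equivariant diffeomorphisms, \emph{Publ. RIMS Kyoto Univ.} 16 (1980), 601--626.

\bibitem{B} E. Bierstone, Lifting isotopies from orbit spaces, \emph{Topology} 14 (1975), 245--252.

\bibitem{BS} E. Bierstone and G. Schwarz, Continuous linear division and extension of $C^\infty$ functions, \emph{Duke Math. J.} 50 (1983), 233--271.

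\bibitem{Cu} W. Curtis, The automorphism group of a compact group action, \emph{Trans. Amer. Math. Soc.} 203 (1975), 45--54.

\bibitem{dHV} M. de Melo, J. S. Herrera-Carmona and F. Valencia, Stratified vector fields on orbit spaces, arXiv:2605.03174.

\bibitem{HKMR} S. Hong, J. Kalliongis, D. McCullough and J. H. Rubinstein, \emph{Diffeomorphisms of Elliptic 3-Manifolds}, Lecture Notes in Math. 2055, Springer, 2012.

\bibitem{KM} J. Kalliongis and D. McCullough, Fiber-preserving imbeddings and diffeomorphisms, arXiv:math/9802003.

\bibitem{Ka} M. Kankaanrinta, Lifting smooth homotopies of orbit spaces of proper Lie group actions, \emph{J. Lie Theory} 15 (2005), 447--456.

\bibitem{LR} A. Lytchak and M. Radeschi, Algebraic nature of singular Riemannian foliations in spheres, \emph{J. Reine Angew. Math.} 744 (2018), 265--273.

\bibitem{LT} A. Lytchak and G. Thorbergsson, Curvature explosion in quotients and applications, \emph{J. Differential Geom.} 85 (2010), 117--139.

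\bibitem{Mak} S. Maksymenko, Stabilizers and orbits of smooth functions, arXiv:math/0411612.

\bibitem{Mal} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford Univ. Press, 1966.

\bibitem{MR} R. Mendes and M. Radeschi, A slice theorem for singular Riemannian foliations, with applications, \emph{Trans. Amer. Math. Soc.} 371 (2019), 4931--4949; arXiv:1511.06174.

\bibitem{Mi} E. Michael, Continuous selections I, \emph{Ann. of Math.} 63 (1956), 361--382.

\bibitem{NR} W. Neumann and F. Raymond, Automorphisms of Seifert manifolds, unpublished; described in \cite{KM}.

\bibitem{P} R. Palais, Local triviality of the restriction map for embeddings, \emph{Comment. Math. Helv.} 34 (1960), 305--312.

\bibitem{Po} V. Po\'enaru, \emph{Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. 510, Springer, 1976.

\bibitem{RS} T. Rot and A. Schmeding, Orbifold diffeomorphism groups, frame bundles, and the solder form, arXiv:2611.37473.

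\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 27 (1980), 265--291.

\bibitem{S1} G. Schwarz, Smooth functions invariant under the action of a compact Lie group, \emph{Topology} 14 (1975), 63--68.

\bibitem{S2} G. Schwarz, Lifting smooth homotopies of orbit spaces, \emph{Publ. Math. IH\'ES} 51 (1980), 37--135.

\bibitem{S3} G. Schwarz, Quotients, automorphisms and differential operators, \emph{J. London Math. Soc.} 89 (2014), 169--193.

\bibitem{Si} L. Siebenmann, Deformation of homeomorphisms on stratified sets, \emph{Comment. Math. Helv.} 47 (1972), 123--163.

\bibitem{So} L. Solomon, Invariants of finite reflection groups, \emph{Nagoya Math. J.} 22 (1963), 57--64.

\bibitem{T} C.-L. Terng, Isoparametric submanifolds and their Coxeter groups, \emph{J. Differential Geom.} 21 (1985), 79--107.

\end{thebibliography}
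\end{document}
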